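\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teo*}{Theorem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\N}{N}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title[Optimal exponents for the Jordan property]{Optimal exponents in the two-prime criterion for the Jordan property}
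\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group in which every subgroup of order $p^ar^b$ with a normal Sylow subgroup has a $d$-generated abelian subgroup of index at most $M$. Mundet i Riera and Turull proved that $G$ then has a $d$-generated abelian subgroup of bounded index. We show that the best bound is $e^{\Theta(dM)}$ for $M\ge3$, and we give an asymptotic formula for its logarithm, uniform in $d$, in terms of products of groups $\PSL(2,q)$. Under a weaker local hypothesis, depending on an exponent $N$, we bound the index by $O_d(N^{2d+2})$, and by $O_d(N^{3d+3})$ if the subgroup is to be normal. Both exponents are optimal for every $d$. The proofs depend on the Classification of Finite Simple Groups.
\end{abstract}

\maketitle

\section{Introduction}

Call a group \emph{$d$-abelian} if it is abelian and can be generated by $d$ elements, where $d\ge1$. For a finite group $G$, let $j_d(G)$ be the least index of a $d$-abelian subgroup. Jordan's theorem says that $j_d$ is bounded on the finite subgroups of $\GL(d,\mathbf C)$. Mundet i Riera and Turull found that any statement of this kind can be checked two primes at a time.

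Let $\cT(G)$ be the set of subgroups $PQ$ of $G$ in which $P$ is a $p$-group normalizing an $r$-group $Q$, for some primes $p\ne r$. Either factor may be trivial. We call $G$ \emph{$(M,d)$-admissible} if $j_d(T)\le M$ for all $T\in\cT(G)$. The main theorem of \cite{MT}, in the form of Corollary 1.1 there, reads as follows.

\begin{teo*}[Mundet i Riera and Turull]
For all positive integers $M$ and $d$, the number
$$C(M,d)=\sup\{j_d(G) : G\text{ is $(M,d)$-admissible}\}$$
is finite.
\end{teo*}

This criterion was used in \cite{Mu} to prove that the diffeomorphism groups of several classes of manifolds are Jordan. Csik\'os, Pyber and Szab\'o found a similar principle independently. Their Reduction Theorem \cite{CPS} gives a nilpotent normal subgroup of bounded index in a group of bounded rank, provided that cyclic groups of prime power order induce automorphisms of bounded order on the special $p$-subgroups on which they act coprimely.

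The optimal constants in Jordan's theorem were found by Collins \cite{Co}. We know of no estimate for $C(M,d)$ beyond what can be extracted from the proofs in \cite{MT,CPS}. Already for solvable groups, the bound in \cite{MT} exceeds $\big((M!)^{M^M+d}\big)!$. Our aim is to find the true size of such bounds. We begin by weakening the hypothesis, in the spirit of \cite{CPS}.

\begin{definition*}
Let $m(G)=\prod_p j_d(P_p)$, where $P_p$ is a Sylow $p$-subgroup of $G$. For a positive integer $N$, we say that $G$ satisfies $\cH(N,d)$ if
\begin{itemize}
\item[(H1)] $m(G)$ divides $N$, and
\item[(H2)] whenever a $p$-element $y\in G$ normalizes an $r$-subgroup $Q$ of $G$, with $p\ne r$ primes, the element $y^N$ centralizes $Q$.
\end{itemize}
\end{definition*}

Throughout the paper we write
$$L=\lcm(1,2,\dots,M)=e^{(1+o(1))M}.$$
Every $(M,d)$-admissible group satisfies $\cH(L,d)$. Also, $G$ satisfies $\cH(N,d)$ if each $T\in\cT(G)$ has a normal $d$-abelian subgroup of index dividing $N$ (Lemma \ref{le:sections}). We denote by $X^k$ the subgroup generated by the $k$-th powers in a group $X$, and by $F(G)$ the Fitting subgroup of $G$. Our first result is a polynomial bound.

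\begin{teoA}
There is an absolute constant $c$ with the following property. Let $G$ satisfy $\cH(N,d)$, and put $s=m(G)(cN)^d\le c^dN^{d+1}$. Then:
\begin{enumerate}
\item $G$ has a $d$-abelian subgroup of index at most $s^2\le c^{2d}N^{2d+2}$.
\item The characteristic subgroup $F(G)^N$ is $d$-abelian and has index at most $s^3\le c^{3d}N^{3d+3}$.
\item If $G$ is solvable, then $j_d(G)\le m(G)N^d\le N^{d+1}$.
\end{enumerate}
\end{teoA}

For every $d$, the exponents $2d+2$ and $3d+3$ are best possible (Proposition \ref{pr:sharp}). The bound in (3) is attained for all values of the parameters. To see this, let $m$ divide $N$, choose distinct primes $r_0,\dots,r_d\equiv1\pmod N$, and put
$$G(m,N)=(\ZZ_{r_0}\rtimes\ZZ_m)\times\prod_{i=1}^d(\ZZ_{r_i}\rtimes\ZZ_N),$$
with faithful actions. This group satisfies $\cH(N,d)$, and $m(G(m,N))=m$. The abelian subgroups of the $i$-th factor have order at most $r_i$, so $j_d(G(m,N))=mN^d$. Its Hall $\{p,r\}$-subgroup has a $d$-abelian subgroup of index $m_pm_r$ if neither prime is among the $r_i$, and one of index at most $N_p$ if $r$ is among the $r_i$. Here $k_p$ denotes the $p$-part of $k$. In particular, $G(1,L)$ is $(M,d)$-admissible, and $C(M,d)\ge L^d$.

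Our second result accounts for the difference between $C(M,d)$ and $L^d$. For $M\ge3$ put
$$\Pi(M,d)=\max\prod_{i=1}^n\frac{q_i+1}{\gcd(q_i+1,L)}.$$
The maximum is over the lists, possibly empty, of prime powers $q_i\ge5$ coprime to $L$ for which $\prod_i\PSL(2,q_i)$ is $(M,d)$-admissible. We shall see that in any such list $n\le\log_3M$ and each $q_i-1$ divides $2L$.

\begin{teoB}
There is an absolute constant $a$ such that, for all $M\ge3$ and $d\ge1$,
$$M^{-d}e^{-aM^{2/3}}\le\frac{C(M,d)}{L^d\,\Pi(M,d)}\le e^{aM^{2/3}}$$
and
$$1\le\Pi(M,d)\le e^{aM^{2/3}}L^{\min(d,\log_3M)}.$$
\end{teoB}

Together with $C(M,d)\ge L^d$, this gives the following at once.

\begin{cor}\label{co:growth}
As $M\to\infty$ we have, uniformly in $d$,
$$\log C(M,d)\sim dM+\log\Pi(M,d)$$
and
$$(1-o(1))dM\le\log C(M,d)\le(2+o(1))dM.$$
If also $d/\log M\to\infty$, then $\log C(M,d)\sim dM$. For each fixed $M\ge3$, we have $\lim_{d\to\infty}C(M,d)^{1/d}=\lcm(1,\dots,M)$.
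\end{cor}

The abstract of \cite{MT} states the criterion with all $\{p,r\}$-subgroups as test groups. For solvable groups we obtain the exact constant in that version. Let $\Lambda(M)$ be the largest integer $k$ such that $k_pk_r\le M$ for all primes $p\ne r$.

\begin{cor}
Among the solvable groups $G$ with $j_d(H)\le M$ for every subgroup $H$ whose order has at most two prime divisors, the maximum of $j_d(G)$ is $\Lambda(M)L^d$.
\end{cor}

\begin{proof}
A Hall $\{p,r\}$-subgroup $H$ of $G$ satisfies $m(G)_p\,m(G)_r\le j_d(H)\le M$. Hence $m(G)\le\Lambda(M)$, and Theorem A(3) gives the upper bound. It is attained by $G(\Lambda(M),L)$.
\end{proof}

For fixed $d$ we do not decide where between $1$ and $2$ the ratio $\log C(M,d)/dM$ lies. This is a problem about prime powers $q$ for which $q-1$ has only very small prime factors (Remark \ref{re:primes}). For instance, the constant $2$ in Corollary \ref{co:growth} cannot be lowered unless there are only finitely many primes of the form $2\cdot3\cdot5\cdots p+1$. We also do not compute $c$ and $a$.

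Two ideas come from \cite{MT}: bounding a $d$-abelian group through its exponent, and controlling $\PSL(2,q)$ through its Borel subgroup. Instead of bounding the layer, we work with $N$-th powers of abelian subgroups of the Sylow subgroups. In a solvable group these lie in the Fitting subgroup. In an almost simple group, apart from finitely many cases and the groups $\PSL(2,q)$, the product of their orders is at most the square root of the order of the socle.

\section{Preliminary lemmas}

All groups are finite, and constants implied by $O(\cdot)$ are absolute. We write $R(G)$ for the largest solvable normal subgroup of $G$. A \emph{section} is a quotient of a subgroup. Subgroups and quotients of $d$-abelian groups are $d$-abelian, so $j_d(X)\le j_d(G)$ for every section $X$ of $G$. Applied to Sylow subgroups, this shows that $m(X)$ divides $m(G)$.

\begin{lem}\label{le:sections}
Both $\cH(N,d)$ and $(M,d)$-admissibility pass to sections. If every $T\in\cT(G)$ has a normal $d$-abelian subgroup of index dividing $N$, then $G$ satisfies $\cH(N,d)$. If $G$ is $(M,d)$-admissible, then $G$ satisfies $\cH(L,d)$.
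\end{lem}

\begin{proof}
Let $X/K$ be a section which is a $\{p,r\}$-group with a normal Sylow $r$-subgroup. Let $Q$ be a Sylow $r$-subgroup of $X$, and $P$ a Sylow $p$-subgroup of $\N_X(Q)$. The Frattini argument gives $X=\N_X(Q)K$, so $PQ\in\cT(G)$ maps onto $X/K$. Hence admissibility and (H2) pass to sections. We have already seen that (H1) does.

In the other two assertions (H1) is clear, since Sylow subgroups belong to $\cT(G)$. For (H2), put $T=Q\langle y\rangle$. A power of $y$ which lies in an abelian normal subgroup of $T$ lies in $\OO_p(T)$, and so centralizes $Q$. This proves the second assertion. For the third, let $A\le T$ be abelian of index at most $M$. Then $y^L$ fixes every coset of $A$, so it lies in the core of $A$.
\end{proof}

\begin{lem}\label{le:powers}
Let $B$ be a $d$-abelian subgroup of index $j_d(P)$ in a $p$-group $P$, and let $k\ge1$. Then $[P:B^k]\le j_d(P)k_p^d$. If $j_d(P)$ divides $k$, then $P^k$ is $d$-abelian. Moreover, a section of a group $G$ whose exponent divides $k$ has order at most $m(G)k^d$.
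\end{lem}

\begin{proof}
The group $B/B^k$ is $d$-abelian of exponent dividing $k_p$, which gives the first assertion. The last follows by applying the first to the Sylow subgroups of the section. Finally, for $x\in P$, the orbits of $\langle x\rangle$ on the cosets of $B$ have lengths dividing $j_d(P)$. So $P^k\le B$ if $j_d(P)$ divides $k$.
\end{proof}

\begin{lem}\label{le:solvable}
If $Y$ is solvable and satisfies $\cH(N,d)$, then $y^N\in\OO_p(Y)$ for every $p$-element $y\in Y$.
\end{lem}

\begin{proof}
By Lemma \ref{le:sections} we may assume $\OO_p(Y)=1$. Then $F(Y)$ is a $p'$-group, and $y^N$ centralizes it by (H2). Since $\C_Y(F(Y))\le F(Y)$, we get $y^N=1$.
\end{proof}

The next lemma produces our abelian subgroups.

\begin{lem}\label{le:construction}
Let $G$ satisfy $\cH(N,d)$, let $k$ be a multiple of $N$, and let bars denote images in $G/R(G)$. For each prime $p$, choose a $d$-abelian subgroup $B_p$ of least index in a Sylow $p$-subgroup $P_p$, and put $w=\prod_p|\bar B_p^{\,k}|$. Let $U$ be an abelian subgroup of $\bar G$ of order coprime to $k$. Then
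$$[G:F(G)]\le m(G)k^dw\qquad\text{and}\qquad j_d(G)\le m(G)k^dw/|U|.$$
\end{lem}

\begin{proof}
Put $R=R(G)$ and $A_p=B_p^k\cap R$. By Lemma \ref{le:powers},
$$\prod_p[P_p:A_p]\le m(G)k^dw.$$
An element of $A_p$ has the form $y^k$ with $y\in B_p$. By Lemma \ref{le:solvable} it lies in $\OO_p(R\langle y\rangle)\cap R=\OO_p(R)=\OO_p(G)$. This gives the first inequality.

Let $Y$ be the preimage of $U$ in $G$. It is solvable, and $A_p\le\OO_p(Y)$ for all $p$. Suppose that $p$ divides $|U|$. Then $B_p^k=P_p$ by (H1), so $A_p$ is a Sylow $p$-subgroup of $R$. By Lemma \ref{le:solvable} and (H1), $\OO_p(Y)$ is a $d$-abelian Sylow subgroup of $Y$. For these primes we replace $A_p$ by $\OO_p(Y)$, which multiplies its order by $|U|_p$. The groups $A_p$ all lie in $F(Y)$, so their product is $d$-abelian. It has the required index.
\end{proof}

We now list the facts about non-abelian simple groups $S$ that we use. We count the Tits group as sporadic, and refer to \cite[Chapter 2]{GLS} for the orders, automorphisms and parabolic subgroups of the groups of Lie type.

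\begin{itemize}
\item[(S1)] We have $|\Out(S)|=O(\log|S|)$. If $p$ divides $|S|$, then $|\Out(S)|_p<|S|_p$ \cite[Lemma 2.3]{TV}.

\item[(S2)] If $S$ is not isomorphic to any $\PSL(2,q)$, then $|A|^3<|S|$ for every abelian $A\le S$ \cite[Theorem A]{V}. If such an $S$ has Lie type in characteristic $\ell$, the order formulas give $|S|_\ell\ge|S|^{3/8}$. Hence every abelian subgroup of a Sylow $\ell$-subgroup has index at least $|S|^{1/24}$ in it.

\item[(S3)] Let $S$ have Lie type in characteristic $\ell$, and let $S\le X\le\Aut(S)$. If $H$ is the normalizer in $X$ of the unipotent radical of a proper parabolic subgroup of $S$, then $\C_H(\OO_\ell(H))\le\OO_\ell(H)$ \cite[Corollary 3.1.4]{GLS}.

\item[(S4)] If $S$ has abelian Sylow $2$-subgroups, then it is one of $\PSL(2,q)$, $J_1$, ${}^2G_2(q)$ (see \cite{W}). Hence every $S$ contains a non-abelian $2$-group, or $\Sym(3)$, or $\Alt(4)$.

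\item[(S5)] Let $q\ge5$ be a power of an odd prime $\ell$. The following is part of Dickson's theorem \cite[II.8.27]{H}. The group $\PSL(2,q)$ contains $\Alt(4)$ and dihedral groups of orders $q\pm1$. Its abelian subgroups are $\ell$-groups, four-groups, or cyclic of order dividing $(q\pm1)/2$, so they have order at most $q$. Its subgroups of order coprime to $2\ell$ are cyclic, and its Sylow $2$-subgroups are dihedral. If $q$ is prime, a solvable subgroup is either $\ZZ_q\rtimes\ZZ_h$ with $h$ dividing $(q-1)/2$, or a $q'$-group with a cyclic normal subgroup of index dividing $24$.
\end{itemize}

The diagonal subgroup of $\PSL(2,q)$ is cyclic and acts faithfully on the upper unitriangular subgroup. Therefore
\begin{equation}\label{eq:torus}
\text{if $\PSL(2,q)$ satisfies (H2), then $\frac{q-1}{\gcd(2,q-1)}$ divides $N$.}
\end{equation}

The following two lemmas estimate the number $w$ of Lemma \ref{le:construction}.

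\begin{lem}\label{le:wreath}
Let $G$ satisfy $\cH(N,d)$, with $R(G)=1$. Let $B$ be an abelian subgroup of index dividing $N$ in a Sylow $p$-subgroup $P$. Then for each simple factor $S$ of the socle of $G$ there is an abelian $p$-subgroup $B_S$ of $\N_G(S)/\C_G(S)$ such that
$$|B^{2k}|\le\prod_S|B_S^k|$$
for every multiple $k$ of $N$.
\end{lem}

\begin{proof}
Suppose that the $B$-orbit of a factor $S$ has length $t\ge3$, and let $E$ be the product of its members. We claim that $B^N$ centralizes $E$.

If $p$ does not divide $|S|$, then for every prime $r$ dividing $|E|$ the number of Sylow $r$-subgroups of $E$ is coprime to $p$. So $B$ normalizes one of them, and the claim follows from (H2).

Now let $p$ divide $|S|$. As $B$ centralizes $B\cap E$ and is transitive on the factors of $E$, the group $B\cap E$ projects injectively to $S$. Since $E$ is subnormal in $G$, we have $|P\cap E|=|S|_p^t$. Thus
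$$N_p\ge[P:B]\ge[P\cap E:B\cap E]\ge|S|_p^{t-1}.$$
The abelian group $B$ induces a regular group on the orbit. So for $y\in B$ the element $y^t$ normalizes each factor of $E$. By (S1), the automorphism of $E$ induced by $y$ has order at most $(t/p)|S|_p^2$. If $t=3$ then $t/p=1$, and if $t\ge4$ then $t/p\le2^{t-3}$. In both cases this order is at most $|S|_p^{t-1}\le N_p$, and the claim follows.

Put $B_S=1$ for the factors in orbits of length at least $3$. Every other factor $S$ is normalized by $B^2$, and we let $B_S$ be the image of $B^2$. Then $B^{2k}$ normalizes each $S$ and induces $B_S^k$ on it. The lemma follows because the socle has trivial centralizer.
\end{proof}

\begin{lem}\label{le:almostsimple}
There is a positive multiple $c_0$ of $6$ with the following property. Let $X$ be an almost simple group with socle $S$ which satisfies $\cH(N,d)$. For each prime $p$ let $B_p$ be an abelian $p$-subgroup of $X$, and put $v=\prod_p|B_p^{c_0N}|$. If $S\simeq\PSL(2,q)$ with $q$ coprime to $c_0N$, then $v\le q(q+1)/2$. Otherwise $v^2\le|S|$.
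\end{lem}

\begin{proof}
We prove the assertion for every multiple $c_0$ of $6$ and every $S$ outside a fixed finite list. It then suffices to make $c_0$ divisible by $|\Aut(S)|$ for each $S$ on that list, since this gives $v=1$ for these groups. In particular we may ignore the sporadic groups.

Let $S=\Alt(n)$ with $n\ge7$, so that $X\le\Sym(n)$. If $p^b\le n/4$, then a product of four disjoint $p^b$-cycles permutes regularly $p^b$ four-groups with disjoint supports, and also $p^b$ disjoint $3$-cycles. So $p^b$ divides $N$ by (H2). Now $B_p$ induces a regular group on each of its orbits. Hence $B_p^N$ acts trivially on the orbits of length at most $n/4$. There are at most three other orbits, so $|B_p^N|\le n^3$. Thus $v\le n^{3\pi(n)}=e^{O(n)}$, and $v^2\le n!/2$ for large $n$.

From now on $S$ has Lie type in characteristic $\ell$. Let $K$ be a proper parabolic subgroup of $S$, and let $H=\N_X(\OO_\ell(K))$. Let $p\ne\ell$. By (H2) and (S3), every $p$-element of $H$ has order dividing $N$. Choose a Sylow $p$-subgroup $P$ of $X$ containing $B_p$, and a conjugate $H_1$ of $H$ such that $P\cap H_1$ is a Sylow subgroup of $H_1$. The $N$-th power map on $B_p$ is trivial on $B_p\cap H_1$, so
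\begin{equation}\label{eq:parabolic}
|B_p^N|\le[B_p:B_p\cap H_1]\le[P:P\cap H_1]=[X:H]_p.
\end{equation}

Suppose that $S=\PSL(2,q)$ with $q=\ell^f$. Then $[X:H]=q+1$. If $\ell$ divides $c_0N$, then $|B_\ell^{c_0N}|\le f$, because $B_\ell\cap S$ is elementary abelian of index at most $f$ in $B_\ell$. So $v\le(q+1)f$, and $v^2\le|S|$ for large $q$. If $\ell$ does not divide $c_0N$, then $q$ is odd, and the Sylow $\ell$-subgroups of $X$ are abelian by (H1). They lie in $S$, since field automorphisms act faithfully on the unitriangular subgroup. So $|B_\ell|\le q$. Moreover \eqref{eq:parabolic} gives $|B_2^{2N}|\le(q+1)_2/2$. Hence $v\le q(q+1)/2$.

Finally suppose that $S$ is not isomorphic to any $\PSL(2,q)$. By (S2) and (H1) we have $N_\ell\ge|S|^{1/24}$. The group $S$ acts faithfully on the Lie algebra of the corresponding adjoint algebraic group, whose dimension is $D=O(\log|S|)$. A unipotent matrix of size $D$ in characteristic $\ell$ has order less than $\ell D$. So the $\ell$-elements of $X$ have order less than $\ell D|\Out(S)|$. For large $S$ this is less than $\ell N_\ell$ by (S1), and then $B_\ell^N=1$. Since $\Aut(S)$ permutes the classes of parabolic subgroups through a group of order at most $6$, we deduce from \eqref{eq:parabolic} that
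$$v\le[X:H]\le6[S:K].$$

It remains to choose $K$ with $36[S:K]^2\le|S|$. Let $q$ be the field parameter of $S$. If $S$ is classical with natural module of dimension $n\ge30$, let $K$ be the stabilizer of a point, taken singular if the module carries a form. Then $[S:K]\le q^{2n}$, while $|S|\ge q^{n(n-2)/4}\ge q^{7n}$. The other groups form finitely many families, and for them we let $K$ be a Borel subgroup. If the algebraic group has rank $h$ and $\nu$ positive roots, then $[S:K]=O(q^\nu)$ and $q^{2\nu+h}=O(|S|)$. (For Suzuki and Ree groups, $q^2$ is here the size of the field.) So the inequality holds for large $q$.
\end{proof}

Our last preliminary lemma is needed only for Theorem B.

\begin{lem}\label{le:twoprimes}
Let $Y$ be solvable and $(M,d)$-admissible. Then at most two primes larger than $\sqrt M$ divide $m(Y)$.
\end{lem}

\begin{proof}
Let $p\ne r$ be two such primes. Both are at most $M$. Let $H$ be a Hall $\{p,r\}$-subgroup of $Y$, with Sylow $p$-subgroup $P$ and Sylow $r$-subgroup $Q$.

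Suppose that a $p$-element $x$ normalizes $Q$ without centralizing it. Take a $d$-abelian subgroup $A$ of index at most $M$ in $Q\langle x\rangle$. Its index is divisible by $r$, as $Q$ is not $d$-abelian, and therefore equals $r$. After conjugating $A$ we may assume $x\in A$, so $[Q:\C_Q(x)]=r$. Since $|Q|\equiv|\C_Q(x)|\pmod p$, we find that $p$ divides $r-1$. Thus $\N_H(Q)$ is nilpotent unless $p$ divides $r-1$. The same holds with the two primes interchanged.

Now let $p<r$, and suppose that $p$ does not divide $r-1$. Then $\N_H(P)$ and $\N_H(Q)$ are nilpotent and self-normalizing. By Carter's theorem \cite[VI.12.2]{H}, such subgroups of a solvable group are conjugate. Hence both equal $H$. So $H=P\times Q\in\cT(Y)$ and $j_d(H)\ge pr>M$, a contradiction. Therefore $p$ divides $r-1$.

If there were three such primes $p_1<p_2<r$, then $p_1p_2>M$ would divide $r-1<M$, which is impossible.
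\end{proof}

\section{Results}

\begin{proof}[Proof of Theorem A]
Part (3) is Lemma \ref{le:construction} with $k=N$ and $\bar G=1$.

For the other parts, put $c=2c_0$ and $k=cN$, so that $s=m(G)k^d$. We use the notation of Lemma \ref{le:construction}. Let $S_1,\dots,S_t$ be those simple factors of the socle of $\bar G$ which have the form $\PSL(2,q_i)$ with $q_i$ coprime to $k$. Each $q_i$ is odd and at least $5$. Apply Lemma \ref{le:wreath} to each $\bar B_p$, with the multiple $c_0N$, and then apply Lemma \ref{le:almostsimple} to each factor of the socle. As $|S_i|=q_i(q_i^2-1)/2$, we obtain
$$w^2\le|\bar G|\prod_{i=1}^t\frac{q_i(q_i+1)}{2(q_i-1)}\le|\bar G|\prod_{i=1}^t(q_i-1).$$
Lemma \ref{le:construction} gives $|\bar G|\le[G:F(G)]\le sw$. Hence
\begin{equation}\label{eq:w}
w\le s\prod_{i=1}^t(q_i-1).
\end{equation}
Let $U$ be a product of Sylow subgroups of the $S_i$ of orders $q_i$. It is abelian of order coprime to $k$, so Lemma \ref{le:construction} and \eqref{eq:w} give $j_d(G)\le sw/\prod q_i\le s^2$. This is (1).

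Put $F=F(G)$. The group $F^N$ is $d$-abelian by Lemma \ref{le:powers}, and \eqref{eq:w} gives $[G:F]\le s^2\prod(q_i-1)$. So (2) will follow from
\begin{equation}\label{eq:fitting}
[F:F^N]\prod_{i=1}^t(q_i-1)\le s.
\end{equation}
Let $\ell$ be the prime dividing $q_i$. It does not divide $N$, so by (H1) and (H2) every $\ell$-element of $G$ centralizes $F$. Since $S_i$ is generated by $\ell$-elements, it lies in the image of $\C_G(F)$. We have $\C_G(F)\cap R(G)=\Z(F)$, so the preimage of $S_i$ in $\C_G(F)$ is a central extension of $S_i$. Its derived subgroup $K_i$ is therefore a component of $G$. As $q_i$ is coprime to $6$, the group $K_i$ is isomorphic to $\SL(2,q_i)$ or $\PSL(2,q_i)$ \cite[V.25.7]{H}.

Let $D_i\le K_i$ be the preimage of a dihedral subgroup of $S_i$ of order $q_i-1$. By \eqref{eq:torus} its exponent divides $4N$, which divides $k$. Distinct components commute, so $F,D_1,\dots,D_t$ centralize each other. Hence $FD_1\cdots D_t/F^N$ has exponent dividing $k$, and so has order at most $s$ by Lemma \ref{le:powers}. Its order is at least the left side of \eqref{eq:fitting}. This proves (2).
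\end{proof}

To show that the exponents are optimal we use the Maynard--Tao theorem, in the form given by Granville \cite{Gr} and quoted in \cite[\S1]{BFT}. For every $t$ there is an $h$ with the following property. Take $h$ pairwise non-proportional linear polynomials in $\ZZ[x]$ with positive leading coefficients, whose product has no fixed prime divisor. Then at least $t$ of them are simultaneously prime for infinitely many positive integers $x$.

\begin{prop}\label{pr:sharp}
For every $d\ge1$ there is an $\varepsilon>0$ such that, for infinitely many $N$, some group $G$ has the following properties.
\begin{enumerate}
\item Every $T\in\cT(G)$ has a normal $d$-abelian subgroup of index dividing $N$. In particular $G$ satisfies $\cH(N,d)$.
\item Every abelian subgroup of $G$ has index at least $\varepsilon N^{2d+2}$, and every abelian normal subgroup has index at least $\varepsilon N^{3d+3}$.
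\end{enumerate}
\end{prop}

\begin{proof}
Apply the Maynard--Tao theorem to the polynomials $2x+1$, $6x+1$, $10x+1,\dots$. We obtain distinct odd positive integers $a_0,\dots,a_d$ such that the numbers $r_i=2a_ix+1$ are all prime for infinitely many $x$. For a large such $x$, put $S_i=\PSL(2,r_i)$ and $G=S_0\times\dots\times S_d$. Then
$$|S_i|=x\cdot2a_i(2a_ix+1)(a_ix+1).$$
No two of the polynomials $(2a_ix+1)(a_ix+1)$ have a common root. So there is a positive integer $b$, independent of $x$, such that $\gcd(|S_i|,|S_j|)$ divides $bx$ whenever $i\ne j$. As $x$ is large, $r_i$ does not divide $|S_j|$ for $j\ne i$. Put
$$N=24^{d+1}a_0\cdots a_d\,bx.$$
By (S5), an abelian subgroup of $G$ has index at least $\prod(r_i^2-1)/2\ge x^{2d+2}$. The only abelian normal subgroup is trivial, and $|G|\ge x^{3d+3}$. This gives (2).

For (1), let $T_i$ be the projection of $T$ to $S_i$. It suffices to find the required subgroup in $\prod T_i$ and intersect it with $T$.

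Suppose first that $r_i$ does not divide $|T_i|$ for any $i$. By (S5), each $T_i$ has a cyclic normal subgroup $Z_i$ of index dividing $24$. For each prime, remove from $\prod Z_i$ the smaller of the corresponding Sylow subgroups of $Z_0$ and $Z_1$. What remains is normal and $d$-abelian, of index dividing $24^{d+1}bx$.

Suppose next that $r_i$ divides $|T_i|$ for some $i$. Then $T_i$ has a normal subgroup of order $r_i$ and index dividing $a_ix$. The $d$ other groups $T_j$ are $p$-groups for some $p\ne r_i$, so each has a cyclic subgroup of index at most $2$. The product of these $d+1$ cyclic groups is normal and $d$-abelian, of index dividing $2^da_ix$.
\end{proof}

We turn to Theorem B. From now on $M\ge3$, and \emph{admissible} means $(M,d)$-admissible. Call a simple group \emph{generic} if it is isomorphic to $\PSL(2,q)$ with $q$ coprime to $L$.

\begin{lem}\label{le:reduction}
An admissible group $G$ has a subgroup $G_0\ge R(G)$ such that $G_0/R(G)$ is a direct product of generic groups and $\log[G:G_0]=O(M^{2/3})$.
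\end{lem}

\begin{proof}
By Lemma \ref{le:sections} we may assume $R(G)=1$. Let $G_0$ be the product of the generic factors of the socle. A direct product of $h$ groups, all of the same one of the three kinds in (S4), has no abelian subgroup of index less than $2^h$. If it is contained in $G$, it belongs to $\cT(G)$. So the socle has $t\le3\log_2M$ simple factors.

We claim that $\log|S|=O(M^{0.6})$ for each factor $S$ which is not generic. This is clear for sporadic groups. If $S=\Alt(n)$, then $S$ contains a direct product of $\lfloor n/4\rfloor$ copies of $\Alt(4)$, so $n=O(\log M)$. If $S$ has Lie type and is not isomorphic to any $\PSL(2,q)$, then $|S|\le M^{24}$ by (S2).

There remains $S=\PSL(2,\ell^f)$ with $\ell\le M$ prime. By \eqref{eq:torus}, the cyclotomic value $\Phi_f(\ell)$ divides $2L$. Each of its prime divisors divides $f$ or is congruent to $1$ modulo $f$. So it has at most $M/f+\log_2f$ prime divisors, and each prime power dividing it is at most $2M$. On the other hand,
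$$\Phi_f(\ell)\ge\ell^{\varphi(f)}\prod_{i\ge1}(1-2^{-i})\ge2^{\varphi(f)-2}.$$
Hence $\varphi(f)-2\le(M/f+\log_2f)\log_2(2M)$. Since $f^{0.9}=O(\varphi(f))$, we get $f=O(M^{0.55})$. As $|S|\le M^{3f}$, the claim follows.

A generic factor $S$ satisfies $\log|S|=O(M)$ by \eqref{eq:torus}. So, by (S1), the socle has index at most $t!\prod_S|\Out(S)|=e^{O(\log^2M)}$ in $G$. Therefore $\log[G:G_0]=O(M^{0.6}\log M)=O(M^{2/3})$.
\end{proof}

\begin{lem}\label{le:msmall}
Let $G$ be admissible, and suppose that $G/R(G)$ is a direct product of $n$ generic groups. Then $n\le\log_3M$ and $\log m(G)=O(M^{2/3})$.
\end{lem}

\begin{proof}
Write $G/R(G)=\prod\PSL(2,q_i)$. This group contains a direct product of $n$ copies of $\Alt(4)$, whose abelian subgroups have index at least $3^n$. So $3^n\le M$.

For each of the $2^n$ choices of signs, take in $G/R(G)$ a product of cyclic subgroups of orders $(q_i\pm1)/2$, and consider its preimage in $G$. These preimages are solvable. For each odd prime $p\le M$, one of them contains a Sylow $p$-subgroup of $G$. By Lemma \ref{le:twoprimes}, the number $m(G)$ therefore has at most $1+\sqrt M+2^{n+1}$ prime divisors. Each contributes a factor at most $M$. Since $2^n\le M^{\log_32}$ and $\log_32<2/3$, the lemma follows.
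\end{proof}

\begin{proof}[Proof of Theorem B]
Write $\Pi=\Pi(M,d)$. The empty list shows that $\Pi\ge1$.

\emph{The upper bound for $\Pi$.} Let $E=\prod_{i=1}^n\PSL(2,q_i)$ be an admissible product of generic groups. By \eqref{eq:torus}, each $(q_i-1)/2$ divides $L$. So $E$ has a subgroup of order $\prod(q_i-1)/2$ and exponent dividing $L$. Lemma \ref{le:powers} now gives
$$\prod_i\frac{q_i+1}{\gcd(q_i+1,L)}\le2^n\prod_i\frac{q_i-1}2\le2^n\min\big(L^n,\,m(E)L^d\big),$$
and we conclude by Lemma \ref{le:msmall}.

\emph{The upper bound for $C(M,d)$.} Let $G$ be admissible. By Lemma \ref{le:reduction} we may assume that $\bar G=G/R(G)$ is a product of generic groups $\PSL(2,q_i)$. It is admissible by Lemma \ref{le:sections}. Apply Lemma \ref{le:construction} with $k=N=L$ and with $U$ of order $\prod q_i$.

Let $B$ be the projection of $\bar B_p$ to the $i$-th factor. If $p$ divides $q_i$, then $|B|\le q_i$. Otherwise, by (S5) and \eqref{eq:torus}, either $B^L=1$ or $B$ is cyclic of order dividing $q_i+1$. In both cases $|B^L|$ divides $(q_i+1)/\gcd(q_i+1,L)$. Multiplying over $p$ and $i$, we find $w\le|U|\,\Pi$. Hence $j_d(G)\le m(G)L^d\,\Pi$, and Lemma \ref{le:msmall} applies.

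\emph{The lower bound for $C(M,d)$.} Let $E=\prod_{i=1}^n\PSL(2,q_i)$ attain $\Pi$. For each odd prime $p\le M$, let $\rho_p$ be the number of $i$ such that $p$ divides $q_i^2-1$. A Sylow $p$-subgroup of $E$ is abelian of rank $\rho_p$. Put $d_p=\max(0,d-\rho_p)$. Let $W$ be the direct product, over these primes $p$, of $d_p$ Frobenius groups $\ZZ_r\rtimes\ZZ_{L_p}$. We choose all the primes $r$ distinct and coprime to $L|E|$, as Dirichlet's theorem allows. Put $G=E\times W$.

We check that $G$ is admissible. Let $T\in\cT(G)$ have projections $T_1\in\cT(E)$ and $T_2\le W$. It suffices to show that $j_d(T_1\times T_2)\le M$.

Suppose that $T_2$ is abelian. Take a $d$-abelian $A\le T_1$ of index at most $M$. For each odd $p\le M$, the $p$-rank of $A\times T_2$ is at most $\min(d,\rho_p)+d_p=d$. At the other primes its rank is clearly at most $d$. So $A\times T_2$ is $d$-abelian.

Suppose that $T_2$ is not abelian. Then $T$ is a $\{p,r\}$-group, where $\ZZ_r\rtimes\ZZ_{L_p}$ is one of the factors of $W$. In particular $\rho_p+d_p=d$, and $T_1$ is a $p$-group. So $T_1\times\C_{T_2}(\ZZ_r)$ is $d$-abelian of index at most $L_p\le M$.

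Thus $G$ is admissible. Projecting an abelian subgroup to each direct factor and using (S5), we get
$$j_d(G)\ge\prod_i\frac{q_i^2-1}{2}\prod_pL_p^{d_p}
=\Pi\cdot\prod_i\frac{(q_i-1)\gcd(q_i+1,L)}2\prod_pL_p^{d_p}
\ge\Pi\prod_pp^{\rho_p}L_p^{d_p},$$
where $p$ runs over the odd primes up to $M$. If $p>\sqrt M$, then $L_p=p$ and $p^{\rho_p}L_p^{d_p}\ge L_p^d$. If $p\le\sqrt M$, then $L_p^{d_p}\ge L_p^dM^{-n}$. Since $L_2\le M$ and $n\le\log_3M$, we conclude that
$$C(M,d)\ge\Pi\,L^dM^{-d-\sqrt M\log_3M}.\qedhere$$
\end{proof}

\begin{rem}\label{re:primes}
Fix $d$, and put $\lambda_d=\limsup_{M\to\infty}\log C(M,d)/dM$. By Corollary \ref{co:growth}, $1\le\lambda_d\le2$.

Let $M\ge24^d$, and suppose that $r_1,\dots,r_d>M$ are distinct primes with each $r_i-1$ dividing $\prod_{p\le M}p$. Then $E=\prod\PSL(2,r_i)$ is admissible. Indeed, let $T\in\cT(E)$ have projections $T_i$. If each $T_i$ has a cyclic subgroup of index at most $24$, then $j_d(T)\le24^d$. Otherwise, by (S5), some $T_i$ is $\ZZ_{r_i}\rtimes\ZZ_p$ with $p\le M$ an odd prime. The other projections are then cyclic, so $j_d(T)\le p$. It follows that
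$$C(M,d)\ge\prod_{i=1}^d\frac{r_i^2-1}2.$$
So $\lambda_d=2$ if such primes exist with $\log r_i\sim M$ along an infinite sequence of values of $M$. For $d=1$ this would follow from the conjecture that $1+\prod_{p\le M}p$ is prime for infinitely many $M$.

Conversely, suppose that $\lambda_d>1$. By Theorem B, for some $\delta>0$ and infinitely many $M$ there is a prime power $q$ with $q-1$ dividing $2L$ and $\log q\ge\delta M/\log M$. So there are infinitely many prime powers $q$ such that all prime factors of $q-1$ are at most a constant times $\log q\log\log q$. As far as we know, this too is an open problem.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BFT} W. D. Banks, T. Freiberg and C. L. Turnage-Butterbaugh, \emph{Consecutive primes in tuples}, Acta Arith. 167 (2015); arXiv:1311.7003.

\bibitem{Co} M. J. Collins, \emph{On Jordan's theorem for complex linear groups}, J. Group Theory 10 (2007), 411--423.

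\bibitem{CPS} B. Csik\'os, L. Pyber and E. Szab\'o, \emph{Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent}, arXiv:2204.13375.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gr} A. Granville, \emph{Primes in intervals of bounded length}, Bull. Amer. Math. Soc. 52 (2015), 171--222.

\bibitem{H} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Mu} I. Mundet i Riera, \emph{Finite group actions on homology spheres and manifolds with nonzero Euler characteristic}, J. Topol. 12 (2019); arXiv:1403.0383.

\bibitem{MT} I. Mundet i Riera and A. Turull, \emph{Boosting an analogue of Jordan's theorem for finite groups}, Adv. Math. 272 (2015), 820--836; arXiv:1310.6518.

\bibitem{TV} H. P. Tong-Viet, \emph{Brauer characters and normal Sylow $p$-subgroups}, J. Algebra 503 (2018); arXiv:1802.00909.

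\bibitem{V} E. P. Vdovin, \emph{Maximal orders of abelian subgroups in finite simple groups}, Algebra and Logic 38 (1999), 67--83.

\bibitem{W} J. H. Walter, \emph{The characterization of finite groups with abelian Sylow $2$-subgroups}, Ann. of Math. 89 (1969), 405--514.

\end{thebibliography}

\end{document}
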